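\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ttbar}{t\bar t}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{What two leptons reveal about top-quark spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which properties of $\ttbar$ production are fixed by
the two charged-lepton momenta alone. They include the opening-angle
correlation $D$ weighted by $1/M_{\ttbar}^2$, and in general no other
average of $D$. We derive a sum rule for the spin-singlet probability in
terms of the dilepton mass spectrum, and a complete lepton-only
entanglement criterion.
\end{abstract}

\section{What is known?}

Since the Top2010 workshop the spins of top-quark pairs have been measured
in detail. CMS has determined the spin density matrix in the dilepton
and lepton + jets channels \cite{CMS19,CMS24lj}. The coefficient $D$ of the
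opening-angle distribution \cite{BBSU} is $-0.237\pm0.011$ in the inclusive
sample \cite{CMS19}. Near threshold it falls below $-1/3$, which signals
entanglement \cite{Afik,ATLASent,CMSent}. In the same region there is an
excess of events compatible with a spin-singlet state \cite{CMStopo}. These
analyses reconstruct the $t$ and $\bar t$ rest frames. In the dilepton
channel this requires the $b$ jets and the missing transverse momentum.

The alternative is to use the leptons in the laboratory frame. Bernreuther's
keynote talk \cite{Keynote} described the trade-off. The azimuthal difference
$\Delta\phi$ is simple to measure, but it discriminates best after a cut
on the pair mass $M\equiv M_{\ttbar}$ \cite{MP,BS}. The opening angle
works at every mass, but it needs the rest frames. Moreover, $\Delta\phi$
mixes spin effects with production kinematics. The interpretation of the
excess seen by ATLAS \cite{ATLASphi} therefore depends on the production model
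and on higher orders \cite{AS,Behring}.

On the theory side, several steps towards model independence have been
taken. Kawabata, Shimizu, Sumino and Yokoya \cite{KSSY} found weights of the
lepton energy whose mean does not depend on the velocity of an unpolarized
parent. Their construction rests on a reflection symmetry in the logarithm of
the energy, which we also exploit. Analytic dilepton distributions
for pair decays were obtained in kinematic limits in \cite{EMP}. Nguyen et
al.\ \cite{Nguyen} developed estimators and momentum-dependent entanglement
witnesses for events with known parent momenta. The closest work is that of
Ai et al.\ \cite{Ai}. They formulated tomography with missing neutrinos as
a null-space problem and solved it for
$e^+e^-\to\tau^+\tau^-\to\pi^+\pi^-\nu\bar\nu$, where the total momentum is
known and the ambiguity is twofold. They name dileptonic $\ttbar$ production
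as a further application.

At a hadron collider, with only the leptons observed, the ambiguity is
continuous and the distribution of the parent momenta is unknown. To our
knowledge the null-space problem has not been solved in this case. We solve
it here, for an arbitrary production mechanism, and obtain the following.
i) The leptons fix the $\ttbar$ momentum distribution and three divergences
of the spin densities, and nothing else. ii) They fix $\av{D/M^2}$, and the
weight $1/M^2$ is unique. The opening-angle correlation is thus accessible
without rest frames and without a mass cut. iii) The singlet probability,
with the same weight, is an explicit linear functional of the dilepton mass
spectrum. iv) An explicit family of inequalities decides whether the leptons
certify entanglement. v) For leading-order kinematics and CP-invariant
production they fix the whole spin density matrix.

The results refer to lepton distributions over the full phase space.
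This and other limitations are discussed in Section 3.

\section{Results on the dilepton distribution}

\subsection{Production and decay}

We use the narrow-width approximation for $t$ and $W$, neglect lepton masses
and photon radiation, and take the decays to be CP invariant. Let $m=m_t$,
$u=p_t/m$ and $\bar u=p_{\bar t}/m$. An \emph{ensemble} consists of a
probability distribution $\pi$ of $(\vec u,\vec{\bar u})$ with bounded
support and, at each point, a density matrix
\[
\varrho=\tfrac14\big(1+B_i\,\sigma_i\otimes1+\bar B_j\,1\otimes\sigma_j
+C_{ij}\,\sigma_i\otimes\sigma_j\big).
\]
The spin frames are reached from the pair rest frame by rotation-free
boosts. Nothing else is assumed about the production. The opening-angle
coefficient and the singlet probability are
\[
D=\tfrac13\,{\rm tr}\,C,\qquad P_0=\tfrac14(1-3D).
\]

The decay probabilities are affine in each of the two rest-frame
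polarizations $\vec\zeta$ and $\vec{\bar\zeta}$. We may therefore compute
with product states and then replace $\zeta_i$, $\bar\zeta_j$,
$\zeta_i\bar\zeta_j$ by $B_i$, $\bar B_j$, $C_{ij}$. We write $\E$ for the
average over the decays at fixed momenta and spins, and $\av{\cdot}$ for the
average over the whole sample.

Let $s$ and $\bar s$ be the spin four-vectors obtained by boosting
$(0,\vec\zeta)$ and $(0,\vec{\bar\zeta})$. Define
\[
\nabla=\vec s\cdot\frac{\partial}{\partial\vec u},\qquad
\bar\nabla=\vec{\bar s}\cdot\frac{\partial}{\partial\vec{\bar u}} .
\]
Because $s\cdot u=0$, the operator $\nabla$ is the derivative along the mass
shell in the direction $s$. It is Lorentz invariant, and
$\nabla u^\alpha=s^\alpha$. The product $\nabla\bar\nabla$ means
$s^i\bar s^j\partial_i\bar\partial_j$.

Write the scaled $\ell^+$ momentum as $\ell=2p_{\ell^+}/m=x\,n$, where
$n=(1,\hat n)$ in the top rest frame. Rotational invariance gives the decay
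distribution
\begin{equation}\label{decay}
dx\,\frac{d\Omega}{4\pi}\,\big[a(x)+b(x)\,\vec\zeta\cdot\hat n\big],\qquad
r\le x\le1,\qquad r=m_W^2/m^2 .
\end{equation}
For the antitop, $b\to-b$. This form holds to all orders in QCD and for any
$tWb$ couplings. At Born level in the standard model, with $m_b=0$
\cite{JK},
\begin{equation}\label{born}
a=b=x(1-x)/N,\qquad N=(1-r)^2(1+2r)/6 .
\end{equation}
The $O(\alpha_s)$ corrections are known \cite{CJK}; they change the
analysing power $\int b\,dx$ at the permille level. The Mellin transforms
\[
\tilde a(\mu)=\int dx\,x^{\mu-1}a(x),\qquad
\tilde b(\mu)=\int dx\,x^{\mu-1}b(x)
\]
are entire, and $\tilde a(1)=1$. We assume that $a$ and $b$ are known and
that $\tilde b(-1)\ne0$, as is the case whenever $b>0$. Equation
\eqref{born} is used only where we say so.

One identity underlies everything below. Let $h(\ell)$ be homogeneous of
degree $\mu-1$, with $\mu\neq-1$, and integrable over directions. Let $h_0(u)$
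be the average of $h(n)$ over isotropic $\hat n$. Then
\begin{equation}\label{master}
\E[h(\ell)]={\cal D}_\mu h_0,\qquad
{\cal D}_\mu=\tilde a(\mu)+\frac{\tilde b(\mu)}{\mu+1}\,\nabla .
\end{equation}
To see this, let $\hat\ell$ be the laboratory direction of the lepton and
$\omega=u^0-\vec u\cdot\hat\ell$. Then $n=(1,\hat\ell)/\omega$ and
$d\Omega=d\Omega_{\rm lab}/\omega^2$, so that
\begin{equation}\label{h0}
h_0(u)=\int\frac{d\Omega_{\rm lab}}{4\pi}\,h(1,\hat\ell)\,\omega^{-\mu-1}.
\end{equation}
The spin term carries the extra factor
$\vec\zeta\cdot\hat n=-s\cdot n=-\nabla\omega/\omega$. This factor turns
$\omega^{-\mu-1}$ into $\nabla\omega^{-\mu-1}/(\mu+1)$, which proves
\eqref{master}. For the antitop one has $\bar{\cal D}_\mu$, in which $\nabla$
is replaced by $-\bar\nabla$.

\subsection{Information content of the two leptons}

The first question is how much is lost when all other decay products are
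ignored.

\medskip\noindent
{\bf Result 1.} \emph{Two ensembles give the same joint distribution of the
two lepton momenta if and only if they give the same values to}
\begin{equation}\label{four}
\av{\Phi},\qquad\av{\nabla\Phi},\qquad\av{\bar\nabla\Phi},\qquad
\av{\nabla\bar\nabla\Phi}
\end{equation}
\emph{for every smooth function $\Phi(\vec u,\vec{\bar u})$.}
\medskip

In other words, the leptons determine $\pi$, the divergence of each
polarization density, and the double divergence
$\partial_i\bar\partial_j{\cal C}^{ij}$. Here ${\cal C}^{ij}$ is $\pi$ times
the mean of $s^i\bar s^j$. In particular, a change of the production
kinematics can imitate a spin correlation in $\Delta\phi$, but never in the
full dilepton distribution.

For the proof, fix a laboratory direction $\hat e$. Put
$\xi=\hat e\cdot\vec u=\sinh\theta$, $s_e=\hat e\cdot\vec s$ and
$\hat e\cdot\vec\ell=xK$. Evaluating the four-vector $(0,\hat e)$ in the top
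rest frame shows that, for some unit vector $\hat e'$,
\begin{equation}\label{K}
K=\xi+\cosh\theta\;\hat e'\cdot\hat n,\qquad
s_e=\cosh\theta\;\hat e'\cdot\vec\zeta .
\end{equation}
For isotropic $\hat n$, the variable $K$ is thus uniform on
$[-e^{-\theta},e^\theta]$. Let $X_+^{\mu-1}$ denote $X^{\mu-1}$ for $X>0$ and
zero otherwise. For ${\rm Re}\,\mu>0$ and $\epsilon=\pm1$, the isotropic
average of $(\epsilon K)_+^{\mu-1}$ is $\chi_{\epsilon\mu}(\theta)/\mu$, where
\[
\chi_\mu(\theta)=\frac{e^{\mu\theta}}{2\cosh\theta}.
\]
Choose a second direction for the antitop and apply \eqref{master} to both
decays:
\begin{equation}\label{mellin2}
\mu\nu\av{(\epsilon xK)_+^{\mu-1}(\bar\epsilon\bar x\bar K)_+^{\nu-1}}
=\av{{\cal D}_\mu\bar{\cal D}_\nu\,
\chi_{\epsilon\mu}(\theta)\chi_{\bar\epsilon\nu}(\bar\theta)} .
\end{equation}

Suppose that the quantities \eqref{four} are given. They fix the right side
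of \eqref{mellin2}. At ${\rm Re}\,\mu={\rm Re}\,\nu=1$ this is, quadrant by
quadrant, the Fourier transform of the distribution of
$(\ln|xK|,\ln|\bar x\bar K|)$. The axes have probability zero. Hence the joint
distribution of $xK$ and $\bar x\bar K$ is fixed for every pair of directions.
This fixes the characteristic function of $(\vec\ell,\vec{\bar\ell}\,)$.

Conversely, suppose that the lepton distribution is given. Multiplied by
$(\mu+1)(\nu+1)$, the right side of \eqref{mellin2} is entire, because $\pi$
has bounded support. It is therefore fixed for all complex $\mu,\nu$.
Evaluate the equation with signs $(\epsilon,\bar\epsilon)$ at the point
$(\epsilon\mu,\bar\epsilon\nu)$. This gives four linear equations for the
four numbers
\[
\av{O\,\chi_\mu(\theta)\chi_\nu(\bar\theta)},\qquad
O=1,\ -\bar\nabla,\ \nabla,\ -\nabla\bar\nabla .
\]
Their matrix is ${\sf A}(\mu)\otimes{\sf A}(\nu)$, with
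\[
{\sf A}(\mu)=\begin{pmatrix}(1+\mu)\,\tilde a(\mu)&\tilde b(\mu)\\
(1-\mu)\,\tilde a(-\mu)&\tilde b(-\mu)\end{pmatrix},\qquad
\det{\sf A}(1)=2\,\tilde b(-1)\ne0 .
\]
The four numbers are thus fixed near $\mu=\nu=1$, and by analyticity
everywhere. At imaginary $\mu,\nu$ they are Fourier transforms of compactly
supported distributions in $(\theta,\bar\theta)$. Hence $\av{O\Phi}$ is fixed
for every smooth function of $(\xi,\bar\xi)$. As the two directions vary, these
functions include all plane waves in $(\vec u,\vec{\bar u})$. A second Fourier
inversion completes the proof.

Analytic continuation is not needed in a measurement. For the decay
\eqref{born}, each quantity in \eqref{four} is the mean of a smooth event
weight, which we now construct in three steps.

i) The variable $x$ is independent of $\hat n$ and can be removed. Let
$({\cal T}g)(K)=\int dx\,a(x)\,g(xK)$ and $\vartheta=K\,d/dK$. Differentiating
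$NK^3\,{\cal T}g=\int_{rK}^Kdv\,v(K-v)g(v)$ twice gives
\[
N(\vartheta+2)(\vartheta+3)\,{\cal T}=1-{\cal Q},\qquad
({\cal Q}g)(K)=r^2\big[3-2r+(1-r)\vartheta\big]g(rK).
\]
All these operators commute, and $(\vartheta+2)(\vartheta+3)$ annihilates no
nonzero function that is bounded near $K=0$. Therefore
\begin{equation}\label{Tinv}
{\cal T}^{-1}=N\sum_{j\ge0}{\cal Q}^j\,(\vartheta+2)(\vartheta+3).
\end{equation}
On a smooth function that vanishes near $K=0$, only finitely many terms
contribute in any bounded interval.

ii) Put $c=\cosh\theta$. By \eqref{K}, $K$ has the density
$[1+s_e(K-\xi)/c^2]/(2c)$ between $K_\pm=\xi\pm c$. Integration by parts
gives, for any smooth $F$,
\[
\E[F''(K)]=\frac{F'_+-F'_-}{2c}
+\frac{s_e}{c^2}\Big[\frac{F'_++F'_-}{2}-\frac{F_+-F_-}{2c}\Big],
\]
where the subscripts denote values at $K_\pm$. The function
$\Xi(K)=(K-1/K)/2$ satisfies $\Xi(K_\pm)=\xi$ and $\Xi'(K_\pm)=c(c\mp\xi)$.
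Take $F=K\,h_1(\Xi)+h_2(\Xi)$ with $h_1,h_2$ smooth and compactly supported.
Then $F$ vanishes near $K=0$, and
\[
\E[F''(K)]=h_1'(\xi)+(s_e-\xi)\,h_2'(\xi).
\]
Let $\phi$ be smooth and compactly supported, with $\int\phi\,d\xi=0$. The
choice $(h_1',h_2)=(\phi,0)$ gives the mean $\phi(\xi)$. The choice
$(h_1',h_2)=(\xi\phi',\phi)$ gives the mean $\nabla\phi(\xi)$.

iii) We may take $\Phi$ to have compact support. The Radon inversion formula
\cite{Helgason} reads
\[
\Phi(\vec u)=\int d\Omega_e\,\phi_{\hat e}(\hat e\cdot\vec u),\qquad
\phi_{\hat e}(\xi)=-\frac{1}{8\pi^2}\frac{d^2}{d\xi^2}
\int d^3v\,\delta(\xi-\hat e\cdot\vec v)\,\Phi(\vec v).
\]
Each $\phi_{\hat e}$ is of the type required in ii). Apply this formula and
steps i) and ii) in both variables, with the opposite sign for
$\bar\nabla$. The resulting weight is bounded on the physical region, so its
sample mean converges at the usual rate.

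\subsection{The opening-angle correlation}

Which familiar spin observables have the form $\nabla\bar\nabla\Phi$?
Let $\psi$ be the relative rapidity of the quarks,
\[
\cosh\psi=u\cdot\bar u,\qquad M^2=2m^2(1+\cosh\psi).
\]
Let $k$ label the top direction in the pair rest frame, and $\perp$ the
plane orthogonal to it. Then
\[
s\cdot\bar u=\zeta_k\sinh\psi,\qquad \bar s\cdot u=-\bar\zeta_k\sinh\psi,\qquad
s\cdot\bar s=-\zeta_k\bar\zeta_k\cosh\psi-\vec\zeta_\perp\cdot\vec{\bar\zeta}_\perp .
\]
For a smooth even function $\Phi(\psi)$, the chain rule gives
$\nabla\Phi=\Phi'\zeta_k$, $\bar\nabla\Phi=-\Phi'\bar\zeta_k$ and
\begin{equation}\label{radial}
\nabla\bar\nabla\Phi=-\Phi''\,C_{kk}
-\frac{\Phi'}{\sinh\psi}\,({\rm tr}\,C-C_{kk}).
\end{equation}
The two coefficients coincide for
\[
L(\psi)=\ln(1+\cosh\psi),\qquad L'=\tanh\frac\psi2,\qquad
L''=\frac{L'}{\sinh\psi}=\frac{2m^2}{M^2}.
\]
Hence, at every point of phase space,
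\begin{equation}\label{D}
\nabla\bar\nabla\ln M^2=-\frac{6m^2}{M^2}\,D .
\end{equation}

\medskip\noindent
{\bf Result 2.} \emph{The lepton distribution always determines
$\av{D/M^2}$. Conversely, let $U\subset\mathbb R^6$ be open and connected.
Suppose that on $U$ the distribution $\pi$ has a continuous positive density,
and that $\varrho$ is continuous and of full rank. Let $h$ be a bounded
measurable function of the momenta. Unless $hM^2$ is constant almost
everywhere on $U$, there is another ensemble with the same lepton
distribution and a different value of $\av{hD}$.}
\medskip

The first part follows from \eqref{D} and Result 1. For the second part,
change the ensemble only by
\[
\delta{\cal C}^{ij}=\epsilon^{ilp}\,\partial_lV_p{}^j ,
\]
with $V$ smooth and compactly supported in $U$. For small $V$ the density
matrix stays positive. Since $\partial_i\,\delta{\cal C}^{ij}=0$, the lepton
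distribution does not change. Let $H_{ij}=\partial_i\bar\partial_j\ln M^2$.
Using \eqref{D} and $\epsilon^{ilp}\partial_lH_{ij}=0$, we find
\[
\delta\av{hD}=-\frac1{6m^2}\int d^3u\,d^3\bar u\;hM^2\,
\partial_l\big(\epsilon^{ilp}H_{ij}V_p{}^j\big).
\]
By \eqref{D}, $H$ represents a nonzero multiple of the bilinear form
$\vec\zeta\cdot\vec{\bar\zeta}$, so it is invertible. The expression in
parentheses is therefore an arbitrary test vector field. If $\delta\av{hD}$
vanishes for all $V$, then $\partial_l(hM^2)=0$ on $U$ in the sense of
distributions. Exchanging the quarks gives $\bar\partial_l(hM^2)=0$, which
proves the claim.

Under these conditions, no function of the two lepton momenta measures the
inclusive $D$, or $D$ below a cut on $M$, without a production model.

\subsection{A sum rule for the dilepton mass spectrum}

For the singlet probability a single Lorentz-invariant spectrum suffices. Let
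$R(y)$ be the normalized distribution of $y=m_{\ell\ell}^2/m^2$.

\medskip\noindent
{\bf Result 3.} \emph{For the decay \eqref{born} and any ensemble, with any
polarizations, $R(y)$ is exactly linear near $y=0$, and}
\begin{equation}\label{SR}
\boxed{\ \av{\frac{4m^2}{M^2}\,P_0}=\int_0^\infty dy\,w(y)R(y)
-\frac{R(0)}{2\,\tilde a(0)^2}-\frac{R'(0)}{2\,\tilde a(-1)^2}\ }
\end{equation}
\emph{Here $\tilde a(0)=3/(1+2r)$, $\tilde a(-1)=(r-1-\ln r)/N$, and}
\begin{equation}\label{w}
w=\sum_{j\ge0}(j+1)\,{\cal Q}^jw_0,\qquad
w_0(y)=24N^2\,\frac{3-15y+11y^2-y^3}{(1+y)^7}.
\end{equation}

To derive this, write $y=x\bar xz$ with $z=n\cdot\bar n/2$. For isotropic
decays, $z$ is the product of two independent uniform variables. One is
$u\cdot\bar n\in[e^{-\psi},e^{\psi}]$. The other is $(1-\cos\gamma)/2\in[0,1]$,
where $\gamma$ is the angle between the leptons in the top rest frame.
Equation \eqref{master} then gives, for general $a,b$ and ${\rm Re}\,\mu>0$,
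\begin{equation}\label{mll}
\mu\av{y^{\mu-1}}=\av{{\cal D}_\mu\bar{\cal D}_\mu\,\varphi_\mu},\qquad
\varphi_\mu(\psi)=\frac{\sinh\mu\psi}{\mu\sinh\psi}.
\end{equation}
The $\varphi_\mu$ are the spherical functions of the mass shell
\cite{Helgason}. Values at $\psi=0$ are understood as limits.

For $b=a$, the variables $x$, $\bar x$ and $z$ are independent. Let $f(z)$
be the density of $z$, and put $\tau=\ln z$. Its Mellin transform is
\eqref{mll} divided by $\mu\,\tilde a(\mu)^2$. Inverting it gives
\begin{equation}\label{f}
f=\av{f_0+(\nabla-\bar\nabla)f_1-\nabla\bar\nabla f_2},\qquad
f_j=\frac{\Lambda_j(\psi-\tau)-\Lambda_j(-\psi-\tau)}{2\sinh\psi}.
\end{equation}
Here $\Lambda_j$ has the Laplace transform $\mu^{-2}(\mu+1)^{-j}$. It
vanishes for negative arguments, and for $v>0$
\[
\Lambda_0=v,\qquad\Lambda_1=v-1+e^{-v},\qquad\Lambda_2=v-2+(v+2)e^{-v}.
\]
For $\tau<-\psi$ this gives
\[
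f_0=\frac{\psi}{\sinh\psi},\qquad f_1=f_0-z,\qquad
f_2=f_0+z\,(\psi\coth\psi+\tau-2).
\]
The derivatives $\nabla$, $\bar\nabla$ remove the terms that do not depend on
$\psi$. Thus $f(z)=f(0)+zf'(0)$ for $z<e^{-\psi_{\max}}$, where $\psi_{\max}$
is the largest $\psi$ in the ensemble. Also, $f(z)=0$ for $z>e^{\psi_{\max}}$.

Now let $\partial=d/d\tau$. The function $\Lambda_j$ is the retarded Green
function of $\partial^2(\partial+1)^j$. For a smooth function $G(\tau)$ define
\[
\{G\}=\frac{G(\psi)-G(-\psi)}{2\sinh\psi},\qquad
I[G]=\av{\{(\partial+1)^2G\}+(\nabla-\bar\nabla)\{(\partial+1)G\}
-\nabla\bar\nabla\{G\}} .
\]
If $G$ vanishes for large negative $\tau$, then \eqref{f} yields
\begin{equation}\label{Gcut}
I[G]=\int d\tau\,f(e^\tau)\,\partial^2(\partial+1)^2G .
\end{equation}
A general $G$ can be cut off below $\tau=-T$, for any $T>\psi_{\max}$,
without changing $I[G]$. In that region $f$ is linear in $e^\tau$, and the
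integrand of \eqref{Gcut} is a total derivative. Hence
\begin{align}\label{G}
I[G]={}&\int_{-T}^\infty d\tau\,f(e^\tau)\,\partial^2(\partial+1)^2G\nonumber\\
&+\Big[f(0)\,\partial(\partial+1)^2G
+f'(0)\,e^\tau\partial^2(\partial+1)G\Big]_{\tau=-T}.
\end{align}

Choose $G=(1+e^{-\tau})L(\tau)$. Since $(1+e^{-\tau})L'=1-e^{-\tau}$,
\[
(\partial+1)G=L+1-e^{-\tau},\qquad(\partial+1)^2G=L+L'+1 .
\]
It follows that
\[
\{G\}=-L,\qquad\{(\partial+1)G\}=1,\qquad\{(\partial+1)^2G\}=2m^2/M^2 .
\]
The middle expression is constant, so the polarizations drop out. By
\eqref{D},
\[
I[G]=\av{2m^2(1-3D)/M^2}=\av{8m^2P_0/M^2}.
\]
On the right of \eqref{G} we have
$\partial^2(\partial+1)^2G=L''+L'''=4z/(1+z)^3$. The coefficients of $f(0)$ and
$f'(0)$ both tend to $-1$ as $T\to\infty$. We obtain
\begin{equation}\label{SRz}
\av{\frac{4m^2}{M^2}\,P_0}=\int_0^\infty\frac{2f(z)\,dz}{(1+z)^3}
-\frac{f(0)+f'(0)}{2}.
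\end{equation}

It remains to return to $y$. Since $x\bar x\ge r^2$, the density $R$ is linear
for $y<r^2e^{-\psi_{\max}}$, with $R(0)=\tilde a(0)^2f(0)$ and
$R'(0)=\tilde a(-1)^2f'(0)$. The integral in \eqref{SRz} equals $\int wR\,dy$
with $w={\cal T}^{-2}[2(1+y)^{-3}]$. By \eqref{Tinv} this is \eqref{w}, because
\[
(\vartheta+2)^2(\vartheta+3)^2(1+y)^{-3}=12\,(3-15y+11y^2-y^3)\,(1+y)^{-7}.
\]
For convergence, note that ${\cal Q}$ multiplies $y^p$ by
\[
\lambda_p=r^{p+2}[3-2r+(1-r)p]\le\lambda_0\Big(\frac{r(4-3r)}{3-2r}\Big)^p .
\]
For $r\simeq0.217$ one has $\lambda_0\simeq0.12$, and the ratio in parentheses
is about $0.28$. As $w_0$ is analytic on $[0,\infty)$, the series converges
geometrically on bounded intervals, together with its derivatives. This
proves Result 3.

Two cases provide a check. At threshold and without polarization,
$f=1-D(1-2z)$ on $[0,1]$, and the right side of \eqref{SRz} is $(1-3D)/4$.
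For unpolarized, uncorrelated quarks at fixed $\psi$, $f=f_0$, and the right
side is $m^2/M^2$, which corresponds to $P_0=1/4$.

We add three remarks. First, the choice $G=L$ in \eqref{G} gives
$\{G\}=0$, $\{(\partial+1)G\}=2m^2/M^2$ and $\{(\partial+1)^2G\}=4m^2/M^2$.
This leads to the companion rule
\begin{equation}\label{SR2}
\av{\frac{4m^2}{M^2}\Big[1-\frac\beta2(B_k+\bar B_k)\Big]}
=\int_0^\infty dz\,\frac{4(2-z)}{(1+z)^4}\,f(z)-f(0),
\end{equation}
where $\beta=\tanh(\psi/2)$. For parity-invariant production, the mean of
$B_k+\bar B_k$ vanishes at each $M$. The ratio of \eqref{SRz} and \eqref{SR2}
is then the mean singlet probability with weight $1/M^2$.

Second, the extrapolation to $y=0$ can be avoided. Cut off $G$ smoothly below
$\tau=-T$ and use \eqref{Gcut}. The resulting bounded weight reproduces the
left side of \eqref{SR} exactly for all events with $M\le2m\cosh(T/2)$.

Third, suppose that the mean of $B_k+\bar B_k$ vanishes at each $M$. Then, for
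general $a$ and $b$, the spectrum $R$ determines the distribution of $M$ and
$\av{D/M^2}$. Indeed, \eqref{mll} fixes the entire function
\[
(1+\mu)^2\,\tilde a(\mu)^2\av{\varphi_\mu}
-\tilde b(\mu)^2\av{\nabla\bar\nabla\varphi_\mu}.
\]
Since $\varphi_{-\mu}=\varphi_\mu$, its values at $\pm\mu$ give two equations
whose determinant at $\mu=1$ is $-4\tilde b(-1)^2\neq0$. Both averages are
thus fixed for all $\mu$. The Taylor coefficients of $\varphi_\mu$ are
multiples of $\psi^{2j+1}/\sinh\psi$. Their span is $C^2$-dense in the smooth
even functions on $[-\psi_{\max},\psi_{\max}]$. Together with \eqref{radial},
this proves the statement to all orders in the QCD corrections to the decays.

\subsection{Entanglement}

Call an ensemble separable if $\varrho$ is separable at almost every point.
The leptons certify entanglement if no separable ensemble reproduces their
distribution. For smooth real functions $\Phi_1,\Phi_2,\Phi_3$ put
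\[
X=\nabla\Phi_1+\bar\nabla\Phi_2+\nabla\bar\nabla\Phi_3 ,
\]
and let $X_{\max}(u,\bar u)$ be its maximum over unit vectors
$\vec\zeta,\vec{\bar\zeta}$. By Result 1, the leptons determine both $\av X$
and $\av{X_{\max}}$.

\medskip\noindent
{\bf Result 4.} \emph{The lepton distribution of an ensemble is reproduced by
a separable ensemble if and only if}
\begin{equation}\label{wit}
\av X\le\av{X_{\max}}\qquad\mbox{\emph{for all} }\Phi_1,\Phi_2,\Phi_3 .
\end{equation}

Necessity is immediate, since a separable state is a mixture of pure product
states. For sufficiency we use the usual separation argument for witnesses.
Consider the probability measures on ${\rm supp}\,\pi\times S^2\times S^2$ with
marginal $\pi$. They form a convex, weak-$*$ compact set. Each of them defines
a separable ensemble, and hence a linear functional
$(\Phi_1,\Phi_2,\Phi_3)\mapsto\av X$. These functionals form a convex set that
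is compact under pointwise convergence. If the functional of the given ensemble
lies outside this set, the Hahn--Banach theorem supplies a triple for which
$\av X$ exceeds the supremum over the set. That supremum is $\av{X_{\max}}$, as
one sees by choosing maximizing spin directions measurably. This contradicts
\eqref{wit}. The functional therefore lies in the set, and Result 1 finishes
the proof.

Two members of the family \eqref{wit} are especially simple. In both we take
$\Phi_1=\Phi_2=0$ and use the decay \eqref{born}.

i) The choice $\Phi_3=L$ gives $\av{(1+3D)/M^2}\ge0$. This is the criterion
of \cite{Afik} with the weight $1/M^2$. If the polarization term in \eqref{SR2}
vanishes, \eqref{SRz} and \eqref{SR2} turn it into
\begin{equation}\label{witmll}
f'(0)+4\int_0^\infty dz\,\frac{1-2z}{(1+z)^4}\,f(z)\ \ge\ 0 ,
\end{equation}
a condition on the dilepton mass spectrum alone.

ii) The choice $\Phi_3=u\cdot\bar u$ gives
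$\av{s\cdot\bar s}\le\av{u\cdot\bar u}$. Define, in the laboratory frame,
\[
v=\frac{\ell}{\tilde a(2)},\qquad
v'=\frac1{\tilde a(-2)}\Big(\frac1{\ell_0^3},\,-\frac{3\vec\ell}{\ell_0^4}\Big).
\]
Equations \eqref{master} and \eqref{h0} with $\mu=\pm2$ give $\E[v]=u+s/3$ and
$\E[v']=u-s$. Thus $(3v+v')/4$ has mean $u$, and $3(v-v')/4$ has mean $s$. For
the antitop the same combinations have means $\bar u$ and $-\bar s$. Every
separable ensemble, polarized or not, therefore obeys
\begin{equation}\label{witlab}
\av{9\,v\cdot\bar v-3\,v\cdot\bar v'-3\,v'\cdot\bar v+5\,v'\cdot\bar v'}
=8\av{u\cdot\bar u-s\cdot\bar s}\ \ge\ 0 .
\end{equation}
A pure singlet sample, such as that from the decay of a pseudoscalar
resonance, has $s\cdot\bar s=\cosh\psi+2$. It gives $-16$ in \eqref{witlab},
whatever its mass and momentum spectrum. It also violates \eqref{witmll}.

\subsection{Leading-order kinematics}

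The ambiguity in Result 2 needs a six-dimensional spread of the momenta. At
leading order the pair has no transverse momentum, and much more is
determined.

\medskip\noindent
{\bf Result 5.} \emph{Suppose that $\vec q=\vec u_T+\vec{\bar u}_T$ vanishes in
every event. Then the lepton distribution determines $B$ and $\bar B$ at almost
every point of phase space. Among ensembles with symmetric $C$, it determines
$\varrho$ completely.}
\medskip

Symmetry of $C$ follows from CP invariance in $gg$ and $q\bar q$ production
\cite{Afik}. Result 5 thus applies to leading-order QCD.

For the proof, use $(\vec u_T,Y)$ as coordinates on the mass shell, where $Y$
is the rapidity along the beam. The corresponding spin components are $s^i$,
with $i=x,y$, and $s^Y=\nabla Y$. They are invariant under longitudinal boosts.
In the pair rest frame,
\[
\vec s=\vec\zeta+\frac{\vec u\cdot\vec\zeta}{1+u^0}\,\vec u,\qquad
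s^Y=\frac{u^0s^z-u^z\,\vec u\cdot\vec\zeta}{1+u_T^2}.
\]
These expressions are even in $\vec u$. The same invertible matrix therefore
relates the components to the rest-frame spin for both quarks. A symmetric $C$
remains symmetric in these components.

Let $h(\vec u_T,Y,\bar Y)$ be an arbitrary smooth function. On $\vec q=0$ we have
$\nabla(q^ih)=s^ih$, which fixes the mean of $s^i$ at almost every point.
Next, $\av{\nabla h}$ fixes $\av{s^Y\partial_Yh}$. Every smooth function is of
the form $\partial_Yh$, so the mean of $s^Y$ is fixed too. The antitop is
treated in the same way. For the correlations, use in turn
\begin{align*}
\nabla\bar\nabla(q^iq^jh)&=(s^i\bar s^j+s^j\bar s^i)\,h,\\
\nabla\bar\nabla(q^ih)&=s^i\bar s^Y\partial_{\bar Y}h+s^Y\bar s^i\,\partial_Yh
+s^j\bar s^i\,\partial_jh,\\
\nabla\bar\nabla h&=s^Y\bar s^Y\partial_Y\partial_{\bar Y}h
+s^j\bar s^Y\partial_j\partial_{\bar Y}h .
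\end{align*}
For symmetric $C$, the first line fixes the transverse block. The second then
fixes $\av{s^i\bar s^Y(\partial_Y+\partial_{\bar Y})h}$, and the third fixes
$\av{s^Y\bar s^Y\partial_Y\partial_{\bar Y}h}$. Both differential operators map
onto the smooth functions, which completes the proof.

The first line also yields a witness that needs no symmetry assumption. Take
$\Phi_1=\Phi_2=0$ and $\Phi_3=-\vec q^{\,2}h/2$ with $h\ge0$. On $\vec q=0$ we
have $X=-h\,\vec s_T\cdot\vec{\bar s}_T$, and \eqref{K} gives
$X_{\max}\le h(1+u_T^2)$. In leading-order QCD at threshold, gluon fusion
produces a singlet, while $q\bar q$ annihilation produces an equal mixture of
the two states with both spins parallel to each other along the beam
\cite{Afik}. Hence $-(C_{xx}+C_{yy})=2F_{gg}$, where $F_{gg}$ is the
gluon-fusion fraction. If $F_{gg}>1/2$ at threshold, as at the LHC, then
\eqref{wit} is violated for $h$ concentrated close enough to threshold. At
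leading order, the leptons alone therefore certify the entanglement of
standard-model top pairs. Both sides of \eqref{wit} are continuous in the
ensemble, so the violation survives a sufficiently small recoil.

\section{Outlook}

The two leptons separate production kinematics from spin effects exactly. They
give the opening-angle correlation with the weight $1/M^2$, and the sum rule
\eqref{SR} extracts the singlet probability from the dilepton mass spectrum.
Result 1 also shows where every lepton-only method must stop.

Several questions remain before these relations can be applied to data.
i) Selections on the production stage merely change the ensemble, but cuts on
leptons or $b$ jets modify \eqref{decay} and must be corrected for. This
matters most for the region of small $m_{\ell\ell}$ in \eqref{SR} and for soft
leptons in \eqref{witlab}. The correction brings back some model dependence.
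ii) We have made no numerical study. The weights are not optimized, and the
slope $R'(0)$ is likely to be statistically expensive.
iii) The explicit weights use the Born decay spectrum, whereas the statements
on what is determined hold for general $a$ and $b$, as specified above.
iv) Finite-width effects are not included. They are important in the
bound-state region.
v) We have not shown that any inequality \eqref{wit} is violated at the LHC
once realistic recoil is included. The measured inclusive $D$ suggests that
\eqref{witmll} is not. Result 4 reduces this question to a convex optimization
over a predicted ensemble.

Finally, the witnesses rely on the quantum description \eqref{decay} of the
decays. Like other collider witnesses, they do not test local hidden-variable
theories \cite{ADD}.

\end{document}
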